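\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}^2}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Generically sharp late-time tails for nonlinear elastic waves}
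\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional isotropic hyperelastic materials that satisfy the null condition. Small smooth data give global solutions, by theorems of Agemi and Sideris. For compactly supported data we find the leading-order term of these solutions: away from the two wave cones, the displacement equals $t^{-2}\cU(x/t)$ up to a faster decaying error. Behind the slower cone, where linear waves vanish, $\cU$ is an explicit integral of the flux radiated to null infinity. For every such material it is non-zero for an open and dense set of small data, so the rate $t^{-2}$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The displacement $u:[0,\infty)\times\RR^3\to\RR^3$ of a homogeneous, isotropic, hyperelastic material of unit density solves
\begin{equation}\label{eq:main}
\del_t^2u^i=\del_j\Big(\frac{\del W}{\del F_{ij}}(I+\nabla u)\Big),\qquad (u,\del_tu)|_{t=0}=(u_0,u_1).
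\end{equation}
Here $(\nabla u)_{ij}=\del_ju^i$. The stored energy $W$ is smooth near $I$, and $W(QF)=W(FQ)=W(F)$ for $Q\in SO(3)$. In terms of the strain $E=\frac12(F^\top F-I)$ it has the expansion
\begin{equation}\label{eq:W}
W=W(I)+\varpi\tr E+\frac\lambda2(\tr E)^2+\mu\tr E^2+\frac{\mathsf A}3\tr E^3+\mathsf B\tr E\,\tr E^2+\frac{\mathsf C}3(\tr E)^3+O(|E|^4);
\end{equation}
see \cite[\S26]{LL} for the case without prestress, $\varpi=0$. The speeds of pressure and shear waves are given by $c_1^2=\lambda+2\mu+\varpi$ and $c_2^2=\mu+\varpi$. Throughout the paper we assume $c_1>c_2>0$ and the \textit{null condition}
\begin{equation}\label{eq:null}
\frac{d^3}{dh^3}W(I+h\,\omega\otimes\omega)\Big|_{h=0}=3(\lambda+2\mu)+2(\mathsf A+3\mathsf B+\mathsf C)=0\qquad(\omega\in\SP).
\end{equation}

Under \eqref{eq:null}, small data give global solutions \cite{Agemi,Sideris2}. We ask how fast the material returns to rest. The linearized equation gives no information, since for data in the unit ball its solutions vanish in $\{|x|<c_2t-1\}$. Whatever remains there is produced by the nonlinearity.

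The answer involves the material constants
\begin{equation}\label{eq:constants}
p=\mu+\frac{\mathsf A}4,\qquad q=\frac{\lambda+\mathsf B}2,\qquad \beta=4(p+q)-(c_1^2-c_2^2),\qquad \kappa=p(c_1^2+c_2^2)+2qc_2^2 .
\end{equation}
They satisfy
\begin{equation}\label{eq:identity}
2\kappa-c_2^2\beta=(c_1^2-c_2^2)(2p+c_2^2),
\end{equation}
so $\beta$, $\kappa$ and $p$ never vanish simultaneously. Write $x=r\omega$, $\Pi_1=\omega\otimes\omega$ and $\Pi_2=I-\Pi_1$. Given an integer $N$, let $\cX$ be the space of smooth data $f=(u_0,u_1)$ supported in $\{|x|\le1\}$, with the norm $\|f\|=\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}$. The following is the main result.

\begin{theorem}\label{thm:main}
Let $\theta\in(\frac12,1)$. There are $N$ and $\eps_0>0$ such that the following holds for all $f\in\cX$ with $\eps:=\|f\|<\eps_0$.

\textup{(i)} The solution of \eqref{eq:main} is global. It has continuous radiation fields $\cR_a(s,\omega)=\Pi_a\cR_a(s,\omega)$, $a=1,2$, with $|\cR_a|\le C\eps\la s\ra^{-\theta}$ and
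\[
\Big|r\nabla u-\sum_{a=1,2}\cR_a(r-c_at,\omega)\otimes\omega\Big|\le C\eps t^{-\theta}\qquad\text{for } t\ge1,\ r\ge c_2t/2 .
\]

\textup{(ii)} There is a $C^2$ function $\cU$ on $\mathcal O=\{y\in\RR^3:|y|\ne c_1,c_2\}$ such that, for each compact $K\subset\mathcal O$,
\begin{equation}\label{eq:asymptotics}
\big|\nabla^j\big(u(t,x)-t^{-2}\cU(x/t)\big)\big|\le C_K\,\eps\,t^{-2-j-\theta}\qquad\text{for } t\ge1,\ x/t\in K,\ j\le2 .
\end{equation}

\textup{(iii)} In the ball $\{|y|<c_2\}$ the profile $\cU$ is real analytic, and it is determined by the fluxes
\[
n(\omega)=\int_\RR|\cR_1|^2ds,\qquad M(\omega)=\int_\RR\cR_2\otimes\cR_2\,ds,\qquad m=\tr M,\qquad \mathring M=M-\frac m2\Pi_2
\]
through the formulas \eqref{eq:div}--\eqref{eq:recover} below. In particular,
\begin{align}
\cU(0)&=\frac{\beta(c_1^2-c_2^2)}{4\pi c_1^4c_2^2}\int_{\SP}n\,\omega\,d\omega+\frac{\kappa}{8\pi c_1^2c_2^4}\int_{\SP}m\,\omega\,d\omega,\label{eq:U0}\\
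\dive\cU(0)&=\frac{\kappa}{4\pi c_1^4c_2^3}\int_{\SP}m\,d\omega.\label{eq:div0}
\end{align}

\textup{(iv)} The data for which $\cU\not\equiv0$ in $\{|y|<c_2\}$ form an open and dense subset of $\{\|f\|<\eps_0\}$. If $(\beta,\kappa)\ne(0,0)$, so do the data for which $\cU(0)\ne0$.
\end{theorem}

\begin{remark}
By (ii)--(iv), for every material and generic small data, $t^2u(t,ty)$ has a non-zero limit for almost every $|y|<c_2$. If $(\beta,\kappa)\ne(0,0)$, then generically $|u(t,x)|\simeq t^{-2}$ as $t\to\infty$ at every fixed $x$. The identity \eqref{eq:identity} comes from frame indifference, and it is the reason why no choice of $\mathsf A,\mathsf B,\mathsf C$ removes the tail.
\end{remark}

\begin{remark}
The number $c_2^2\int m\,d\omega$ is the energy carried off by the shear wave. Thus, if $\kappa\ne0$, \emph{every} solution that radiates shear energy has $|\dive u(t,x)|\simeq t^{-3}$ at each fixed $x$ for large $t$. The sign of $\dive u$ is eventually that of $\kappa$.
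\end{remark}

\subsection{Brief history and related results}

For a scalar equation, small data global existence under the null condition is due to Christodoulou \cite{Christodoulou} and Klainerman \cite{Klainerman}. Elasticity has two speeds and no Lorentz invariance, and its theory developed separately.
\begin{itemize}
\item John proved blow-up for radial waves when \eqref{eq:null} fails \cite{John1}, and almost global existence in general \cite{John2}. Klainerman and Sideris \cite{KS} gave a proof of the latter by weighted energy estimates.
\item Global existence was proved by Sideris \cite{Sideris1} under a stronger null condition, and by Agemi \cite{Agemi} and Sideris \cite{Sideris2} under \eqref{eq:null}. Zha \cite{Zha} showed that these solutions scatter in the energy norm.
\item For systems of scalar equations with several speeds, see \cite{Yokoyama,SiderisTu} for global existence and \cite{Katayama} for the behavior near the cones.
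\end{itemize}
Away from the cones these works give upper bounds. To our knowledge, neither a leading-order term nor a lower bound was known there for \eqref{eq:main}. The new content of Theorem \ref{thm:main} is (ii)--(iv). We reprove global existence because we need estimates that are differentiable in the data.

Precise tails are known for equations with one speed. Our starting point is the paper of Dong, Ma, Ma and Yuan \cite{DMMY} on scalar quasilinear equations. They write the coefficient of the tail as a term from the data plus an integral of the nonlinearity over null infinity. They show that it is generically non-zero by finding a perturbation whose explicit effect dominates the nonlinear correction. We use both ideas. The same authors treat a weak null system in \cite{DMMY2}.

Luk and Oh \cite{LO} developed a general theory of tails for equations with a single light cone. They observe that for constant-coefficient null forms and compactly supported data the $t^{-2}$ term cancels, so that the decay at fixed $x$ is at least $t^{-3}$. Theorem \ref{thm:main} shows that this cancellation fails in elasticity.

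\subsection{A heuristic argument on the sharp decay}

This subsection is not used in the proofs. Write \eqref{eq:main} as $Lu=\nabla\cdot T(\nabla u)$, where $L$ is the linear operator and $T$ is at least quadratic. The $L^1$ norm of $T(\nabla u)$ is of the size of the energy at all times, and $T(\nabla u)$ concentrates near the spheres $r=c_at$. Seen from far away, it is a family of point stresses moving along the rays $x=c_at\omega$. This source is homogeneous of degree $-3$, so the displacement it creates has degree $-2$. The strength of each point stress is the radiation stress of Brillouin \cite{Brillouin}. Sources concentrated on a cone play a similar role in Lindblad's work on the Einstein equations \cite{Lindblad}.

A point source moving at the wave speed creates a field that depends only on $ct-\omega\cdot x$, and the null condition annihilates its contribution. A source moving at the other speed does not create a plane wave. Hence the shear wave leaves a tail in $\dive u$, and the pressure wave leaves a tail in $\curl u$.

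\subsection{Outline of the proof}

\textit{Part 1: Global existence and weak decay.} We use translations, rotations and scaling, and the local projections $\Pi_a$, as in \cite{KS,Sideris2}. The divergence form of the equation controls $u$ itself in $L^2$. Away from the cones the equation is elliptic modulo the vector fields. Near the cones we integrate along characteristics, in the manner of \cite{John2,Hormander}.

\textit{Part 2: The leading-order term.} The $r^p$ hierarchy used in \cite{DMMY} is tied to a single null infinity, and we replace it by duality. This gives convergence of $t^2u(t,t\,\cdot)$ in a negative Sobolev norm. Interpolation with the elliptic estimates makes the convergence pointwise.

\textit{Part 3: Genericity.} In \cite{DMMY} one perturbs the asymptotics of the data at infinity, which is not possible with compact support. Here the tail is a quadratic form in the radiation fields. We find a direction in which its second variation is dominated by an explicit non-zero term.

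\subsection{Further discussions}

The word ``generic'' cannot be dropped. A radial solution has $\cR_2=0$ and constant $n$, and then $\cU=0$ in $\{|y|<c_2\}$. For most materials these two properties are the only way to lose the tail.

\begin{theorem}\label{thm:rigidity}
Suppose that $\beta\kappa\ne0$, and that $P_\ell'(c_2/c_1)\ne0$ for all Legendre polynomials $P_\ell$ with $\ell\ge1$. Then a solution from Theorem \ref{thm:main} has $\cU\equiv0$ in $\{|y|<c_2\}$ if and only if $\cR_2=0$ and $n$ is constant.
\end{theorem}

We do not determine the decay rate when $\cU$ vanishes. Nor do we claim that \eqref{eq:asymptotics} is uniform as $|x|/t\to c_a$; near the cones our description is the one in Theorem \ref{thm:main}(i).

\subsection*{Organization of the paper}
Section \ref{sec:notation} fixes notation and Section \ref{sec:prelim} collects algebraic and linear facts. Sections \ref{sec:global}, \ref{sec:sharp} and \ref{sec:generic} carry out Parts 1, 2 and 3.

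\section{Conventions and notation}\label{sec:notation}

\subsection{The equation}
Let $\widetilde W(G)$ be $W(I+G)$ minus its Taylor polynomial of degree two, and let $T=\del\widetilde W/\del G$. Then \eqref{eq:main} reads
\begin{equation}\label{eq:L}
Lu=\nabla\cdot T(\nabla u),\qquad L=\del_t^2-\cA,\qquad \cA=c_2^2\Delta+(c_1^2-c_2^2)\nabla\dive,
\end{equation}
where $(\nabla\cdot T)^i=\del_jT^{ij}$. We have $T(G)=T_2(G)+O(|G|^3)$ with $T_2$ quadratic, and $T_2(G,G')$ denotes the associated symmetric bilinear map. The derivative $T'(G)$ is symmetric, because it is a Hessian.

We use the standard local theory \cite{HKM,John2}. Small smooth data have a unique smooth local solution, which depends smoothly on parameters. It continues as long as $\nabla u$ stays small and $\|\del u\|_{H^N}$ stays bounded. For data in $\cX$ it vanishes for $r\ge c_1t+1$.

\subsection{Basic conventions}
Given $\theta$, we fix
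\begin{equation}\label{eq:parameters}
\delta=\frac{1-\theta}{16},\qquad k_0=\Big\lceil\frac{21}{1-\theta}\Big\rceil,\qquad N=2k_0+6 .
\end{equation}
Constants in $\lesssim$ and $O(\cdot)$ depend only on $W$, $\theta$ and any fixed subsets of $\mathcal O$ that appear. We write $\la s\ra=(1+s^2)^{1/2}$ and $\del=(\del_t,\nabla)$, and $\dirac$ is the Dirac mass. When the indices $a,b$ occur together, $\{a,b\}=\{1,2\}$. The \textit{wave zone} is
\[
\cZ=\{t\ge1,\ c_2t/2\le r\le c_1t+1\},
\]
and the \textit{rescaled slice} of a function $w$ is $w^t(y)=w(t,ty)$.

\subsection{Operators and norms}
We consider families of solutions depending on $\sigma\in[-1,1]^2$. Let $S=t\del_t+x\cdot\nabla$ and $\Omega_{ij}=x_i\del_j-x_j\del_i$. Let $\widetilde\Omega_{ij}$ be the generators of $w\mapsto Q^\top w(t,Qx)$, $Q\in SO(3)$. They differ from $\Omega_{ij}$ by constant matrices, and they commute with $\del_r$ and $\Pi_a$. The letter $Z$ stands for any of
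\[
\del_t,\quad\del_i,\quad\widetilde\Omega_{ij},\quad S-1,\quad\del_{\sigma_1},\quad\del_{\sigma_2},
\]
and $Z^\alpha$ is a word of length $|\alpha|$ in these operators. We put
\[
|w|_k=\sum_{|\alpha|\le k}|Z^\alpha w|,\qquad|\nabla w|_k=\sum_{|\alpha|\le k}|\nabla Z^\alpha w|,\qquad|\del w|_k=\sum_{|\alpha|\le k}|\del Z^\alpha w| .
\]
Note that $|\del w|_k\lesssim|w|_{k+1}$.

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{The stress of a plane wave}

\begin{lemma}\label{lem:plane}
For $\omega\in\SP$ and $\xi\in\RR^3$,
\begin{equation}\label{eq:plane}
T_2(\xi\otimes\omega)=\begin{cases}-\beta|\xi|^2\,\Pi_2&\text{if }\xi=\Pi_1\xi,\\ p\,(\xi\otimes\xi+|\xi|^2\Pi_1)+q|\xi|^2I&\text{if }\xi=\Pi_2\xi .\end{cases}
\end{equation}
Consequently, if $\xi$ and $\xi'$ lie in the range of $\Pi_a$, then
\begin{equation}\label{eq:nullform}
\Pi_a\,T_2(\xi\otimes\omega,\xi'\otimes\omega)\,\omega=0 .
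\end{equation}
\end{lemma}

\begin{proof}
Insert $E=\frac12(G+G^\top+G^\top G)$ in \eqref{eq:W}. The cubic part in $G$ is
\[
W_3=p\tr(G^2G^\top)+q|G|^2\tr G+\frac{\mathsf A}{12}\tr G^3+\frac{\mathsf B}2\tr G\,\tr G^2+\frac{\mathsf C}3(\tr G)^3 .
\]
Its gradient is
\begin{align*}
T_2(G)={}&p(G^2+GG^\top+G^\top G)+q(|G|^2I+2G\tr G)\\
&+\frac{\mathsf A}4(G^\top)^2+\frac{\mathsf B}2(I\tr G^2+2G^\top\tr G)+\mathsf C(\tr G)^2I .
\end{align*}
For $G=\xi\otimes\omega$ with $\xi\perp\omega$ we have $G^2=0$ and $\tr G=0$, which gives the second case. For $G=\Pi_1$ we obtain
\[
T_2=(3p+2q+\tfrac14\mathsf A+\mathsf B)\,\Pi_1+(q+\tfrac12\mathsf B+\mathsf C)\,I .
\]
The first coefficient is $4(p+q)-(\lambda+\mu)=\beta$. The sum of the two coefficients is $3W_3(\Pi_1)$, which vanishes by \eqref{eq:null}. This gives the first case. Finally, \eqref{eq:nullform} follows from \eqref{eq:plane} by polarization.
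\end{proof}

\subsection{The commuted equations}

\begin{lemma}\label{lem:commute}
A family of solutions satisfies $LZ^\alpha u=\nabla\cdot T^\alpha$. Here $T^\alpha$ is a smooth function of $(\nabla Z^\gamma u)_{|\gamma|\le|\alpha|}$ that vanishes to second order at the origin. Its quadratic part is a linear combination of terms $T_2(\nabla Z^\gamma u,\nabla Z^{\gamma'}u)$. If $|\nabla u|_{N-6}$ is small, then
\begin{align}
|T^\alpha|&\lesssim|\nabla u|_{N-6}|\nabla u|_{|\alpha|},&&|\alpha|\le N,\label{eq:prod1}\\
|\nabla T^\alpha|+|\Omega T^\alpha|&\lesssim|\nabla u|_{N-6}|\nabla u|_{|\alpha|+1},&&|\alpha|\le N-1,\label{eq:prod2}\\
\big|\nabla\cdot\big(T^\alpha-T'(\nabla u)\nabla Z^\alpha u\big)\big|&\lesssim|\nabla u|_{N-6}|\nabla u|_N,&&|\alpha|\le N.\label{eq:prod3}
\end{align}
\end{lemma}

\begin{proof}
Each $Z$ generates a one-parameter group that acts linearly on $u$ and preserves \eqref{eq:L}. For $S-1$ this group is $u\mapsto e^{-h}u(e^ht,e^hx)$. Compose these groups and differentiate once in each group parameter. For $|\alpha|\ge1$ this gives the equation with
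\[
T^\alpha=\sum T^{(j)}(\nabla u)[\nabla Z^{\alpha_1}u,\dots,\nabla Z^{\alpha_j}u],
\]
summed over the partitions of $\alpha$ into non-empty subwords. For the empty word, $T^\alpha=T(\nabla u)$.

In each product occurring in \eqref{eq:prod1}--\eqref{eq:prod3}, the orders of the factors add up to at most $N+1$. So all factors but one have order at most $(N+1)/2\le N-6$. In \eqref{eq:prod3} the only term containing a factor of order $N+1$ has been subtracted.
\end{proof}

\subsection{The linear operator in the wave zone}
Since $t\del_t=S-x\cdot\nabla$, we have
\begin{equation}\label{eq:tt}
t^2\del_t^2=(x\cdot\nabla)^2+x\cdot\nabla-2\,x\cdot\nabla S+S^2-S .
\end{equation}

\begin{lemma}\label{lem:polar}
For a smooth vector field $w$, the following hold in $\cZ$:
\begin{gather}
\nabla w=\del_rw\otimes\omega+O(t^{-1}|w|_1),\qquad\del_tw=-\frac rt\del_rw+O(t^{-1}|w|_1),\label{eq:polar1}\\
(\del_t^2-c_a^2\del_r^2)(r\Pi_aw)=r\Pi_aLw+O\Big(\sum_{|\gamma|\le1}|\Pi_b\del_rZ^\gamma w|+t^{-1}|w|_2\Big),\label{eq:polar2}\\
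\Pi_aLw=\del_r\Big[\Big(\frac{r^2}{t^2}-c_a^2\Big)\Pi_a\del_rw+e_1\Big]+e_2,\qquad|e_1|\lesssim t^{-1}|w|_1,\quad|e_2|\lesssim t^{-2}|w|_2 .\label{eq:polar3}
\end{gather}
\end{lemma}

\begin{proof}
The formulas \eqref{eq:polar1} follow from the definitions of $\Omega_{ij}$ and $S$. Write $w=h\omega+g$ with $g\perp\omega$. Then
\[
\Delta w=r^{-1}\del_r^2(rw)+O(r^{-2}|w|_2),\qquad\dive w=\del_rh+2r^{-1}h+r^{-1}\dive_{\SP}g .
\]
It follows that
\begin{equation}\label{eq:polar4}
\Pi_aLw=\frac1r(\del_t^2-c_a^2\del_r^2)(r\Pi_aw)+\frac1r\del_r\mathcal D_a\Pi_bw+O(r^{-2}|w|_2),
\end{equation}
where $\mathcal D_1g=-(c_1^2-c_2^2)\,\omega\dive_{\SP}g$ and $\mathcal D_2(h\omega)=-(c_1^2-c_2^2)\nabla_{\SP}h$. These are first-order operators on the sphere, and $\widetilde\Omega_{ij}$ commutes with $\Pi_b\del_r$. This gives \eqref{eq:polar2}.

By \eqref{eq:tt}, $t^2\del_t^2w=\del_r(r^2\del_rw)-2r\del_rSw+S^2w-Sw$. Inserting this in \eqref{eq:polar4} gives \eqref{eq:polar3} with
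\[
e_1=-2rt^{-2}\Pi_aSw-2c_a^2r^{-1}\Pi_aw+r^{-1}\mathcal D_a\Pi_bw .\qedhere
\]
\end{proof}

\subsection{An elliptic estimate away from the cones}

\begin{lemma}\label{lem:elliptic}
Let $K\Subset K'\Subset\mathcal O$ be smooth open sets and let $0\le k\le N$. If $Lw=\nabla\cdot\Sigma$, then
\[
\|w^t\|_{H^{k+1}(K)}\lesssim\sum_{|\gamma|\le2}\|(Z^\gamma w)^t\|_{H^k(K')}+t\|\Sigma^t\|_{H^k(K')} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tt}, in the variable $y$,
\[
\big(\cA-(y\cdot\nabla)^2\big)w^t=-t\,\nabla\cdot\Sigma^t+y\cdot\nabla(w-2Sw)^t+(S^2w-Sw)^t .
\]
The principal symbol of the operator on the left has the eigenvalues $(y\cdot\xi)^2-c_a^2|\xi|^2$. If $y\in\mathcal O$, $\xi\ne0$ and $y\times\xi=0$, they do not vanish. Hence the second-order system
\[
v\mapsto\big((\cA-(y\cdot\nabla)^2)v,\ (\nabla\Omega_{ij}v)_{i<j}\big)
\]
has an injective principal symbol over $\mathcal O$. The interior estimate for such a system bounds $\|v\|_{H^{k+1}(K)}$ by the $H^{k-1}(K')$ norm of the image plus $\|v\|_{H^k(K')}$. We apply it to $v=w^t$.
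\end{proof}

\subsection{A moving point source}

\begin{lemma}\label{lem:moving}
Let $c,v\in\{c_1,c_2\}$ and $\omega\in\SP$. In $\{|x|<c_2t\}$, the forward solution of $(\del_t^2-c^2\Delta)\phi=1_{t>0}\,\dirac(x-vt\omega)$ is
\[
\phi=\frac1{4\pi c^2\rho},\qquad\rho^2=(vt-\omega\cdot x)^2+\Big(1-\frac{v^2}{c^2}\Big)|x\times\omega|^2>0 .
\]
\end{lemma}

\begin{proof}
The forward fundamental solution gives
\[
\phi=\frac1{2\pi c}\int_0^t\dirac(h(t'))\,dt',\qquad h(t')=c^2(t-t')^2-|x-vt'\omega|^2 .
\]
The polynomial $h$ has degree at most two, and $h(0)>0>h(t)$. So it has exactly one zero in $(0,t)$, and this zero is simple. There $|h'|^2$ equals the discriminant of $h$, which is $4c^2\rho^2$.
\end{proof}

\section{Global existence and weak decay estimates}\label{sec:global}

\begin{proposition}\label{prop:global}
There is $\eps_*>0$ with the following property. Let $f,d\in\cX$ and $\eps=\|f\|+\|d\|\le\eps_*$. Then the solutions with data $\sigma_1f+\sigma_2d$, $\sigma\in[-1,1]^2$, are global, and
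\begin{align}
|\del u|_{N-6}&\lesssim\eps\la t\ra^{-1},\label{eq:decay}\\
\|u^t\|_{H^{k_0}(K)}&\lesssim\eps t^{-3/2+\delta}\qquad(t\ge1,\ K\Subset\mathcal O).\label{eq:offcone}
\end{align}
There are continuous fields $\cR_a(s,\omega;\sigma)=\Pi_a\cR_a$, of class $C^3$ in $\sigma$, such that for $|\gamma|\le3$
\begin{align}
|\del_\sigma^\gamma\cR_a|&\lesssim\eps\la s\ra^{-1+4\delta},\label{eq:Rbound}\\
r\nabla\del_\sigma^\gamma u&=\sum_a\del_\sigma^\gamma\cR_a(r-c_at,\omega)\otimes\omega+O(\eps t^{-1+4\delta})\quad\text{in }\cZ.\label{eq:Rapprox}
\end{align}
\end{proposition}

We argue by continuity. Suppose that, on a time interval $[0,t_*]$ and for all $\sigma$,
\begin{equation}\label{eq:boot}
|\del u|_{N-6}\le\Lambda\eps\la t\ra^{-1}.
\end{equation}
We take $\eps_*$ so small that $\Lambda\eps$ is small in terms of $W$ and $\theta$. The next three lemmas hold on $[0,t_*]$, with constants independent of $\Lambda$ and $t_*$.

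\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
For $|\alpha|\le N$ we have $\|\del Z^\alpha u(t)\|_{L^2}+\|Z^\alpha u(t)\|_{L^2}\lesssim\eps\la t\ra^\delta$.
\end{lemma}

\begin{proof}
At $t=0$ this follows from the equation and the compact support. For $w=Z^\alpha u$ set
\[
\mathcal E_\alpha=\int\Big(|\del_tw|^2+c_2^2|\nabla w|^2+(c_1^2-c_2^2)(\dive w)^2+\nabla w:T'(\nabla u)\nabla w\Big)dx\simeq\|\del w\|_{L^2}^2 .
\]
Since $T'$ is symmetric,
\[
\frac{d\mathcal E_\alpha}{dt}=2\int\del_tw\cdot\nabla\cdot\big(T^\alpha-T'(\nabla u)\nabla w\big)dx+\int\nabla w:\del_t\big(T'(\nabla u)\big)\nabla w\,dx .
\]
By \eqref{eq:prod3} and \eqref{eq:boot}, the sum $\mathcal E=\sum_{|\alpha|\le N}\mathcal E_\alpha$ satisfies $\mathcal E'\lesssim\Lambda\eps\la t\ra^{-1}\mathcal E$. Gronwall's inequality bounds the first term.

For the second term we use Duhamel's formula for $Lw=\nabla\cdot T^\alpha$. The operator $(-\cA)^{-1/2}\nabla\cdot$ is bounded on $L^2$, so
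\[
\|w(t)\|_{L^2}\lesssim\|w(0)\|_{L^2}+\|\del_tw(0)\|_{\dot H^{-1}}+\int_0^t\|T^\alpha\|_{L^2}\,dt' .
\]
The data are $O(\eps)$, by compact support and the embedding $L^{6/5}\subset\dot H^{-1}$. By \eqref{eq:prod1}, the integrand is $O(\Lambda\eps^2\la t'\ra^{-1+\delta})$.
\end{proof}

\subsection{Decay away from the cones}

\begin{lemma}\label{lem:interior}
For $t\ge1$, the estimate \eqref{eq:offcone} holds, and $|u|_{N-4}\lesssim\eps t^{-3/2+\delta}$ for $r\le c_2t/2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:energy} gives $\|(Z^\alpha u)^t\|_{L^2}\lesssim\eps t^{-3/2+\delta}$ for $|\alpha|\le N$. We claim that
\begin{equation}\label{eq:Tk}
t\|(T^\alpha)^t\|_{H^k(K')}\lesssim\sum_{|\gamma|\le|\alpha|+1}\|(Z^\gamma u)^t\|_{H^k(K')}
\end{equation}
if $k\le1$ and $|\alpha|\le N-1$, and also if $k\le k_0$ and $|\alpha|\le N-6$.

In the first case, \eqref{eq:prod1}, \eqref{eq:prod2} and \eqref{eq:boot} give $t|T^\alpha|\lesssim|u|_{|\alpha|+1}$ and $t^2|\nabla T^\alpha|\lesssim t|\nabla u|_{|\alpha|+1}$. Since $t\nabla_x=\nabla_y$, this is \eqref{eq:Tk}. In the second case, $T^\alpha=\Phi(\mathbf G)$, where $\mathbf G=(\nabla Z^\gamma u)_{|\gamma|\le|\alpha|}$ and $\Phi$ vanishes to second order at $0$. We have $\|\mathbf G\|_{L^\infty}\lesssim t^{-1}$ by \eqref{eq:boot}. So \eqref{eq:Tk} follows from Moser's inequality $\|\Phi(\mathbf G)\|_{H^k}\lesssim\|\mathbf G\|_{L^\infty}\|\mathbf G\|_{H^k}$.

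By Lemma \ref{lem:elliptic} and \eqref{eq:Tk}, we gain one derivative in $y$ at the cost of two operators $Z$ and a smaller domain. Two such steps bound $(Z^\alpha u)^t$ in $H^2\subset L^\infty$ for $|\alpha|\le N-4$. Since $2k_0=N-6$, we can also take $k_0$ steps, which gives \eqref{eq:offcone}.
\end{proof}

\subsection{Decay in the wave zone}
For $w=Z^\alpha u$ define
\[
X_a^\alpha=\tfrac12(\del_r-c_a^{-1}\del_t)(r\Pi_aw).
\]

\begin{lemma}\label{lem:wave}
In $\cZ$ we have
\begin{align}
|u|_{N-3}&\lesssim\eps t^{-1+\delta},\label{eq:w1}\\
|\Pi_a\del_rZ^\alpha u|&\lesssim\eps t^{-1+\delta}\la r-c_at\ra^{-1},&&|\alpha|\le N-5,\label{eq:w2}\\
|X_a^\alpha-r\Pi_a\del_rZ^\alpha u|&\lesssim\eps t^{-1+\delta},&&|\alpha|\le N-5,\label{eq:w3}\\
|(\del_t+c_a\del_r)X_a^\alpha|&\lesssim\eps t^{-1+3\delta}\la r-c_bt\ra^{-1},&&|\alpha|\le N-6.\label{eq:w4}
\end{align}
\end{lemma}

\begin{proof}
The Sobolev inequalities on $\SP$ and on a half-line give $r|v|\lesssim\sum_{j\le1,|\gamma|\le2}\|\del_r^j\Omega^\gamma v\|_{L^2(\RR^3)}$ for $r\ge c_2/2$. Hence \eqref{eq:w1} follows from Lemma \ref{lem:energy}.

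Let $w=Z^\alpha u$ with $|\alpha|\le N-5$. By \eqref{eq:prod1}, \eqref{eq:prod2}, \eqref{eq:boot} and \eqref{eq:w1}, we have $|T^\alpha|+|\Omega T^\alpha|\lesssim\eps t^{-2+\delta}$. Therefore
\begin{equation}\label{eq:radialdiv}
Lw=\del_r(T^\alpha\omega)+O(\eps t^{-3+\delta}).
\end{equation}
Insert this in \eqref{eq:polar3} and integrate in $r$ up to $c_1t+1$, where all terms vanish. The interval has length $O(t)$, so
\[
\Big|\frac{r^2}{t^2}-c_a^2\Big|\,|\Pi_a\del_rw|\lesssim\eps t^{-2+\delta}.
\]
Together with \eqref{eq:w1}, this proves \eqref{eq:w2}. By \eqref{eq:polar1},
\[
X_a^\alpha-r\Pi_a\del_rw=O\big(|r-c_at|\,|\Pi_a\del_rw|+|w|_1\big),
\]
which gives \eqref{eq:w3}.

Now let $|\alpha|\le N-6$. Up to cubic terms of size $O(\eps^3t^{-3+3\delta})$, the matrix $\del_rT^\alpha$ is a combination, with bounded coefficients, of terms $T_2(\nabla w',\nabla w'')$. Here $w'$ and $w''$ have the form $Z^\gamma u$ with $|\gamma|\le N-5$. By \eqref{eq:polar1}, \eqref{eq:w1} and \eqref{eq:w2},
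\[
\nabla w'=(\Pi_a\del_rw')\otimes\omega+O\big(\eps t^{-1+\delta}\la r-c_bt\ra^{-1}\big),
\]
and likewise for $w''$. We used that $\la r-c_bt\ra\lesssim t$ in $\cZ$. The product of the two main terms does not contribute to $\Pi_a(\del_rT^\alpha)\omega$, by \eqref{eq:nullform}. So \eqref{eq:radialdiv} yields
\[
|r\Pi_aLw|\lesssim\eps t^{-1+3\delta}\la r-c_bt\ra^{-1}.
\]
The error terms in \eqref{eq:polar2} obey the same bound, by \eqref{eq:w1} and \eqref{eq:w2}. Since $-2c_a(\del_t+c_a\del_r)X_a^\alpha=(\del_t^2-c_a^2\del_r^2)(r\Pi_aw)$, we obtain \eqref{eq:w4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
On the line $r=c_at+s$ we have $r-c_bt=s+(c_a-c_b)t$. H\"older's inequality, with exponent $1/\delta$ on the first factor, gives
\begin{equation}\label{eq:holder}
\int_{t_1}^\infty t^{-1+3\delta}\la s+(c_a-c_b)t\ra^{-1}dt\lesssim t_1^{-1+4\delta}\qquad(t_1\ge1),
\end{equation}
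uniformly in $s$. Followed backward, such a line leaves $\cZ$ through $t=1$, through $r=c_2t/2$, or through $r=c_1t+1$. At the exit point $|X_a^\alpha|\lesssim\eps$, by \eqref{eq:w2} and \eqref{eq:w3}. Hence \eqref{eq:w4} gives $|X_a^\alpha|\lesssim\eps$ in $\cZ$ for $|\alpha|\le N-6$.

By \eqref{eq:w3}, \eqref{eq:polar1} and \eqref{eq:w1}, the bound \eqref{eq:decay} follows in $\cZ$. For $r\le c_2t/2$ it follows from Lemma \ref{lem:interior}, and for $t\le1$ from Lemma \ref{lem:energy} and Sobolev embedding. The constant does not depend on $\Lambda$. For large $\Lambda$ this improves \eqref{eq:boot}. So the solutions are global, and all the estimates above hold for all times.

Followed forward, the line $r=c_at+s$ stays in $\cZ$ once it has entered. By \eqref{eq:w4} and \eqref{eq:holder}, $X_a^\alpha$ converges along it to a limit $\cR_a^\alpha(s,\omega)$, with error $O(\eps t^{-1+4\delta})$. The only lines that never enter $\cZ$ have $a=1$ and $s>1$. The solution vanishes on them, and we set $\cR_1^\alpha=0$ there.

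Let $\cR_a$ be the limit for the empty word. The convergence is uniform, so $\del_\sigma^\gamma\cR_a$ is the limit for the word $\del_\sigma^\gamma$. Now \eqref{eq:Rapprox} follows from \eqref{eq:w3} and \eqref{eq:polar1}. To obtain \eqref{eq:Rbound}, evaluate \eqref{eq:w2} and \eqref{eq:w3} on the line at a time $t\simeq\la s\ra$.
\end{proof}

Taking $d=0$ and $\sigma=(1,0)$ proves Theorem \ref{thm:main}(i). In the region $r>c_1t+1$, where $u=0$, the estimate stated there follows from \eqref{eq:Rbound}.

\section{Sharp pointwise decay and leading-order term}\label{sec:sharp}

In this section $u$ is a single solution, with $\eps=\|f\|\le\eps_*$. Define the \textit{radiation stresses}
\[
\Theta_a(\omega)=\int_\RR T_2\big(\cR_a(s,\omega)\otimes\omega\big)\,ds .
\]
The integrals converge by \eqref{eq:Rbound}, and Lemma \ref{lem:plane} gives
\begin{equation}\label{eq:Theta}
\Theta_1=-\beta n\,\Pi_2,\qquad\Theta_2=(p+q)m\,\Pi_1+\big(\tfrac p2+q\big)m\,\Pi_2+p\mathring M .
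\end{equation}
Let $\mathbf J=\int u_1\,dx$, and let $\bU$ be the distribution supported in $\{t\ge0\}$ that solves
\begin{equation}\label{eq:limit}
L\bU=\mathbf J\,\dirac(t)\dirac(x)+\nabla\cdot\Big(1_{t>0}\sum_a\int_{\SP}\Theta_a(\omega)\,\dirac(x-c_at\omega)\,d\omega\Big).
\end{equation}
The right-hand side is homogeneous of degree $-4$. Hence $\bU=t^{-2}\cU(x/t)$ for $t>0$, where $\cU=\bU(1,\cdot)$. As in \cite{DMMY}, the profile is the sum of a term from the data and a term from null infinity.

\subsection{Concentration of the stress}

\begin{lemma}\label{lem:concentration}
Let $\Phi$ be a matrix-valued function on $\RR^3$ with $\|\Phi\|_{W^{1,\infty}}\le1$. Then, for all $t>0$,
\[
\int T(\nabla u)(t,x):\Phi(x/t)\,dx=\sum_a\int_{\SP}\Theta_a(\omega):\Phi(c_a\omega)\,d\omega+O(\eps^2t^{-1+8\delta}).
\]
\end{lemma}

\begin{proof}
For $t\le1$ both integrals are $O(\eps^2)$. Let $t\ge1$. By \eqref{eq:offcone},
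\[
\|\nabla u(t)\|_{L^2(r\le c_2t/2)}=t^{1/2}\|\nabla u^t\|_{L^2(|y|\le c_2/2)}\lesssim\eps t^{-1+\delta},
\]
so the region $r\le c_2t/2$ is negligible.

In $\cZ$ put $s_a=r-c_at$. Both $|s_a|$ are $O(t)$, and at least one of them is $\gtrsim t$. Hence \eqref{eq:decay}, \eqref{eq:Rbound} and \eqref{eq:Rapprox} give
\[
r^2T(\nabla u)=\sum_aT_2\big(\cR_a(s_a,\omega)\otimes\omega\big)+O\Big(\eps^2t^{-1+4\delta}\sum_a\la s_a\ra^{-1+4\delta}\Big).
\]
The integral of the error in $r$ is $O(\eps^2t^{-1+8\delta})$. In the $a$-th main term we replace $\Phi(x/t)$ by $\Phi(c_a\omega)$. This costs at most a constant times
\[
\eps^2\int_{|s|\lesssim t}\frac{|s|}t\la s\ra^{-2+8\delta}ds\lesssim\eps^2t^{-1+8\delta}.
\]
Finally, we extend the integral in $s_a$ to $\RR$. On the added set, either $|s_a|\gtrsim t$ or $\cR_a=0$. By \eqref{eq:Rbound}, this costs $O(\eps^2t^{-1+8\delta})$ as well.
\end{proof}

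\subsection{Convergence to the profile}

\begin{proposition}\label{prop:weak}
For $t\ge1$ we have $\|t^2u^t-\cU\|_{H^{-3}(\RR^3)}\lesssim\eps t^{-1+8\delta}$.
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\RR^3;\RR^3)$ with $\|\psi\|_{H^3}\le1$. Let $\phi(\tau,y)$ solve $L\phi=0$ with $\phi(1)=0$ and $\del_\tau\phi(1)=-\psi$. For $\tau\in[0,1]$,
\[
\|\phi\|_{C^2}+\|\del_\tau\phi\|_{L^\infty}\lesssim\|\phi\|_{H^4}+\|\del_\tau\phi\|_{H^3}\lesssim1 .
\]
Multiply \eqref{eq:L} by $\phi(t'/t,x/t)$ and integrate over $0\le t'\le t$. With $t'=t\tau$, this gives
\begin{align*}
\int t^2u^t\cdot\psi\,dy={}&\int u_1\cdot\phi(0,x/t)\,dx-\frac1t\int u_0\cdot\del_\tau\phi(0,x/t)\,dx\\
&-\int_0^1\!\!\int T(\nabla u)(t\tau,x):(\nabla\phi)(\tau,x/t)\,dx\,d\tau .
\end{align*}
The terms from the data equal $\mathbf J\cdot\phi(0,0)+O(\eps t^{-1})$. In the last term we apply Lemma \ref{lem:concentration} at time $t\tau$, with $\Phi(y)=(\nabla\phi)(\tau,\tau y)$. The error $\eps^2(t\tau)^{-1+8\delta}$ is integrable in $\tau$. Therefore
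\[
\int t^2u^t\cdot\psi\,dy=\mathbf J\cdot\phi(0,0)-\sum_a\int_0^1\!\!\int_{\SP}\Theta_a(\omega):(\nabla\phi)(\tau,c_a\tau\omega)\,d\omega\,d\tau+O(\eps t^{-1+8\delta}).
\]
By Duhamel's formula for \eqref{eq:limit}, the main term is the pairing of $\cU$ with $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $K$, and put $v_t=\chi\,t^2u^t$. For $1\le t\le t'\le2t$, Proposition \ref{prop:weak} and \eqref{eq:offcone} give
\[
\|v_{t'}-v_t\|_{H^{-3}}\lesssim\eps t^{-1+8\delta},\qquad\|v_{t'}-v_t\|_{H^{k_0}}\lesssim\eps t^{1/2+\delta}.
\]
We interpolate, with weight $\eta=7/(k_0+3)$ on the second bound. By \eqref{eq:parameters},
\[
\|v_{t'}-v_t\|_{H^4}\lesssim\eps t^{-1+8\delta+3\eta/2}\le\eps t^{-\theta}.
\]
Summing over dyadic times, we see that $v_t$ converges in $H^4\subset C^2$ with error $O(\eps t^{-\theta})$. Its limit is $\chi\cU$, by Proposition \ref{prop:weak}. This is \eqref{eq:asymptotics}.
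\end{proof}

\subsection{The profile behind the shear cone}
For $|y|<c_2$ put
\[
Y_a=c_a-\omega\cdot y,\qquad\rho_1^2=Y_2^2+\Big(1-\frac{c_2^2}{c_1^2}\Big)|y\times\omega|^2,\qquad\rho_2^2=Y_1^2+\Big(1-\frac{c_1^2}{c_2^2}\Big)|y\times\omega|^2 .
\]

\begin{proposition}\label{prop:formulas}
For $|y|<c_2$,
\begin{align}
\dive\cU(y)&=\frac\kappa{8\pi c_1^4}\int_{\SP}m\,\frac{3Y_2^2-\rho_1^2}{\rho_1^5}\,d\omega+\frac{3p(c_1^2-c_2^2)^2}{4\pi c_1^6}\int_{\SP}\frac{y\cdot\mathring My}{\rho_1^5}\,d\omega,\label{eq:div}\\
\curl\cU(y)&=\frac{3\beta(c_1^2-c_2^2)}{4\pi c_2^4}\int_{\SP}n\,\frac{Y_1\,y\times\omega}{\rho_2^5}\,d\omega,\label{eq:curl}\\
\cU(y)&=\int_1^\infty\frac{t-1}{t^4}\,\big(c_1^2\nabla\dive\cU-c_2^2\curl\curl\cU\big)(y/t)\,dt.\label{eq:recover}
\end{align}
\end{proposition}

\begin{proof}
We have $\dive L=(\del_t^2-c_1^2\Delta)\dive$ and $\curl L=(\del_t^2-c_2^2\Delta)\curl$. By the strong Huygens principle, the term with $\mathbf J$ in \eqref{eq:limit} contributes nothing to $\dive\bU$ or $\curl\bU$ in $\{|x|<c_2t\}$. Let $\phi_{ij}$ be the function of Lemma \ref{lem:moving} with $c=c_i$ and $v=c_j$. In that region,
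\[
\dive\bU=\sum_j\int_{\SP}\Theta_j:\nabla^2\phi_{1j}\,d\omega,\qquad\curl\bU=\sum_j\int_{\SP}\curl(\Theta_j\nabla\phi_{2j})\,d\omega .
\]
The functions $\phi_{11}$ and $\phi_{22}$ depend only on $t$ and $\omega\cdot x$. By \eqref{eq:Theta}, $\Theta_1\omega=0$ and $\Theta_2\omega$ is parallel to $\omega$. So the terms with $\phi_{11}$ and $\phi_{22}$ vanish.

Set $t=1$, $g=1-c_2^2/c_1^2$ and $y_\perp=\Pi_2y$. Then $\phi_{12}=(4\pi c_1^2\rho_1)^{-1}$, and
\[
(\omega\cdot\nabla)^2\rho_1^{-1}=\frac{3Y_2^2-\rho_1^2}{\rho_1^5},\qquad\Pi_2(\nabla^2\rho_1^{-1})\Pi_2=-\frac{g\,\Pi_2}{\rho_1^3}+\frac{3g^2\,y_\perp\otimes y_\perp}{\rho_1^5}.
\]
Since $g|y_\perp|^2=\rho_1^2-Y_2^2$, the trace of the last matrix is $-g(3Y_2^2-\rho_1^2)\rho_1^{-5}$. Hence
\[
\Theta_2:\nabla^2\rho_1^{-1}=\Big(p+q-g\big(\tfrac p2+q\big)\Big)\,m\,\frac{3Y_2^2-\rho_1^2}{\rho_1^5}+3g^2p\,\frac{y\cdot\mathring My}{\rho_1^5}.
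\]
The first bracket equals $\kappa/(2c_1^2)$, which proves \eqref{eq:div}.

Next, $\phi_{21}=(4\pi c_2^2\rho_2)^{-1}$ and $\Theta_1=-\beta nI+\beta n\Pi_1$. The multiple of $I$ produces a gradient. Since $\omega\cdot\nabla\rho_2^{-1}=Y_1\rho_2^{-3}$, we get
\[
\curl(\Theta_1\nabla\rho_2^{-1})=\beta n\,\nabla(Y_1\rho_2^{-3})\times\omega=3\beta n\Big(\frac{c_1^2}{c_2^2}-1\Big)\frac{Y_1\,y\times\omega}{\rho_2^5}.
\]
This proves \eqref{eq:curl}.

Finally, $L\bU=0$ in $\{|x|<c_2t\}$. This means that
\[
\del_t^2\bU=t^{-4}\big(c_1^2\nabla\dive\cU-c_2^2\curl\curl\cU\big)(x/t).
\]
At fixed $x$, both $\bU$ and $\del_t\bU$ tend to zero as $t\to\infty$. Integrating twice from infinity gives \eqref{eq:recover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For each $c'<c_2$, the kernels in \eqref{eq:div} and \eqref{eq:curl} extend holomorphically to a convex complex neighborhood of $\{|y|\le c'\}$, uniformly in $\omega$. By \eqref{eq:recover}, so does $\cU$. Expanding at $y=0$, we find
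\begin{align*}
\dive\cU&=\frac\kappa{4\pi c_1^4}\int_{\SP}m\,\big(c_2^{-3}+3c_2^{-4}\,\omega\cdot y\big)\,d\omega+O(|y|^2),\\
\curl\cU&=\frac{3\beta(c_1^2-c_2^2)}{4\pi c_1^4c_2^4}\;y\times\int_{\SP}n\,\omega\,d\omega+O(|y|^2).
\end{align*}
The first line gives \eqref{eq:div0}. For a constant vector $e$ we have $\curl(y\times e)=-2e$, and $\int_1^\infty(t-1)t^{-4}dt=\frac16$. So \eqref{eq:recover} gives \eqref{eq:U0}.
\end{proof}

\section{Genericity of the optimal decay rate}\label{sec:generic}

\subsection{Proof of Theorem \ref{thm:main}(iv)}
We prove a stronger statement.

\begin{theorem}\label{thm:generic}
There are $\eps_0>0$ and $d\in\cX\setminus\{0\}$ with the following property. Let $\mathcal N$ be the set of $f\in\cX$ with $\|f\|<\eps_0$ for which $\cU\equiv0$ in $\{|y|<c_2\}$. Then $\mathcal N$ is relatively closed in $\{\|f\|<\eps_0\}$, and every line parallel to $d$ meets $\mathcal N$ in at most two points. If $(\beta,\kappa)\ne(0,0)$, the same holds for the set where $\cU(0)=0$.
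\end{theorem}

\begin{proof}
Write $\cR[f]=(\cR_1,\cR_2)$. By Proposition \ref{prop:formulas}, each component of $\cU$, or of one of its derivatives, at a point $|y|<c_2$ has the form $\cQ(\cR[f])$. Here $\cQ$ is a bounded quadratic form on $L^2(\RR\times\SP)$. For such a form, and for $\|f\|,\|d\|\le\eps_*/2$, put
\[
H(\sigma)=\cQ\big(\cR[\sigma_1f+\sigma_2d]\big).
\]
By \eqref{eq:Rbound} and dominated convergence, $H\in C^3([-1,1]^2)$ and
\begin{equation}\label{eq:C3}
\|H\|_{C^3}\le C_{\cQ},
\end{equation}
where $C_\cQ$ does not depend on $f$ or $d$.

\textit{Step 1: closedness.} Let $f\ne f'$ have norm at most $\eps_*/4$. Apply \eqref{eq:C3} with $d=\eps_*(f'-f)/(2\|f'-f\|)$. This gives
\[
|\cQ(\cR[f'])-\cQ(\cR[f])|\le2C_\cQ\,\eps_*^{-1}\|f'-f\| .
\]
Hence both sets are closed.

\textit{Step 2: the second variation at zero.} The function $v=\del_{\sigma_2}u|_{\sigma=0}$ solves $Lv=0$ with data $d$. By \eqref{eq:Rapprox}, its radiation fields are $\cR^{\rm lin}=\del_{\sigma_2}\cR|_{\sigma=0}$. Since $\cR[0]=0$,
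\begin{equation}\label{eq:second}
\del_{\sigma_2}^2H(0)=2\cQ(\cR^{\rm lin}).
\end{equation}
We now choose $\cQ$ and $d$ so that this number is not zero.

Fix a non-zero $\chi\in C_c^\infty(\{|x|<1\})$ and take $d=(v_0,-\del_1v_0)$, where
\[
v_0=\nabla\chi\quad\text{if }\beta\ne0,\qquad v_0=(\del_2\chi,-\del_1\chi,0)\quad\text{if }\beta=0 .
\]
We normalize $\chi$ so that $\|d\|=\eps_*/2$. Put $a=1$ in the first case and $a=2$ in the second. Then $(\del_t^2-c_a^2\Delta)v=0$. So $v$ is supported in $|r-c_at|\le1$, and $\cR_b^{\rm lin}=0$. On this shell, $r\del_1v\to\omega_1\cR_a^{\rm lin}$ and $r\del_tv\to-c_a\cR_a^{\rm lin}$ uniformly, by \eqref{eq:Rapprox}, \eqref{eq:polar1} and \eqref{eq:w1}. The integral $-\int\del_tv\cdot\del_1v\,dx$ is conserved. Comparing $t=0$ with $t\to\infty$, we obtain
\begin{equation}\label{eq:momentum}
c_a\int_{\SP}\int_\RR\omega_1\,|\cR_a^{\rm lin}|^2\,ds\,d\omega=\|\del_1v_0\|_{L^2}^2>0 .
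\end{equation}

If $(\beta,\kappa)\ne(0,0)$, let $\cQ$ be the first component of $\cU(0)$. Then $\cQ(\cR^{\rm lin})\ne0$ by \eqref{eq:U0} and \eqref{eq:momentum}.

If $\beta=\kappa=0$, then $p=-c_2^2/2\ne0$ by \eqref{eq:identity}. In this case let $\cQ=\del_3^2\dive\cU(0)$. By \eqref{eq:div},
\[
\cQ=\frac{3p(c_1^2-c_2^2)^2}{2\pi c_1^6c_2^5}\int_{\SP}\mathring M_{33}\,d\omega .
\]
The third component of $v$ vanishes. So the fluxes of $\cR^{\rm lin}$ satisfy $M_{33}=0$ and $\mathring M_{33}=-\frac12m(1-\omega_3^2)$. Since $m\not\equiv0$ by \eqref{eq:momentum}, again $\cQ(\cR^{\rm lin})\ne0$.

\textit{Step 3: the explicit term dominates.} Let $\|g\|<\eps_0\le\eps_*/4$. Write $g=\sigma_1f$ with $\|f\|=\eps_*/2$ and $|\sigma_1|<2\eps_0/\eps_*$. By \eqref{eq:C3} and \eqref{eq:second},
\[
\Big|\frac{d^2}{dh^2}\cQ(\cR[g+hd])\Big|_{h=0}-2\cQ(\cR^{\rm lin})\Big|=\big|\del_{\sigma_2}^2H(\sigma_1,0)-\del_{\sigma_2}^2H(0)\big|\le2C_\cQ\,\frac{\eps_0}{\eps_*}.
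\]
Choose $\eps_0$ so small that the right-hand side is less than $|\cQ(\cR^{\rm lin})|$. A line parallel to $d$ meets the ball $\{\|g\|<\eps_0\}$ in an interval. On that interval $\cQ(\cR[\,\cdot\,])$ is strictly convex or strictly concave, so it has at most two zeros. Since $\cQ$ vanishes on the set under consideration, the theorem follows.
\end{proof}

The complement of such a set is open and dense. This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:rigidity}}
Suppose that $\cR_2=0$ and that $n$ is constant. Then \eqref{eq:div} vanishes. So does \eqref{eq:curl}, because its integrand changes sign when $\omega$ is rotated by $\pi$ about the axis $y$. Thus $\cU=0$ by \eqref{eq:recover}.

Conversely, suppose that $\cU=0$ in $\{|y|<c_2\}$. Since $\kappa\ne0$, \eqref{eq:div0} gives $m=0$, that is, $\cR_2=0$. The holomorphic extension of \eqref{eq:curl} also vanishes near $y=0$. Let $e_1,e_2,e_3$ be a positively oriented orthonormal frame, and let $\zeta=e_1+ie_2$. We evaluate \eqref{eq:curl} at $y=z\zeta$ for small $z$. Then $y\cdot y=0$. With $\nu=c_2/c_1$ and $h=z\,\omega\cdot\zeta/c_2$, we have
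\[
Y_1=c_1(1-\nu h),\qquad\rho_2^2=c_1^2(1-2\nu h+h^2),\qquad e_3\cdot(y\times\omega)=-ic_2h .
\]
Applying $1+\frac h3\del_h$ to the identity $(1-2\nu h+h^2)^{-3/2}=\sum_{\ell\ge1}P_\ell'(\nu)h^{\ell-1}$ gives
\[
\frac{1-\nu h}{(1-2\nu h+h^2)^{5/2}}=\sum_{\ell\ge1}\frac{\ell+2}3\,P_\ell'(\nu)\,h^{\ell-1}.
\]
Since $\beta\ne0$, the coefficient of $z^\ell$ in $e_3\cdot\curl\cU(z\zeta)$ is a non-zero multiple of
\[
P_\ell'(\nu)\int_{\SP}n(\omega)\,(\omega\cdot\zeta)^\ell\,d\omega .
\]
Hence these integrals vanish for every $\ell\ge1$ and every frame. As the frame varies, the functions $(\omega\cdot\zeta)^\ell$ span the spherical harmonics of degree $\ell$. Therefore $n$ is constant. \qed

\begin{thebibliography}{99}
\bibitem{Agemi} R. Agemi, \emph{Global existence of nonlinear elastic waves}, Invent. Math. \textbf{142} (2000), 225--250.
\bibitem{Brillouin} L. Brillouin, \emph{Sur les tensions de radiation}, Ann. Physique (10) \textbf{4} (1925), 528--586.
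\bibitem{Christodoulou} D. Christodoulou, \emph{Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. \textbf{39} (1986), 267--282.
\bibitem{DMMY} S. Dong, S. Ma, Y. Ma, and X. Yuan, \emph{Generically sharp decay for quasilinear wave equations with null condition}, arXiv preprint, December 2022.
\bibitem{DMMY2} S. Dong, S. Ma, Y. Ma, and X. Yuan, \emph{Generically sharp decay and blowing up at infinity for a weak null wave system}, arXiv:2602.22749.
\bibitem{Hormander} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.
\bibitem{HKM} T. J. R. Hughes, T. Kato, and J. E. Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Rational Mech. Anal. \textbf{63} (1977), 273--294.
\bibitem{John1} F. John, \emph{Formation of singularities in elastic waves}, Lecture Notes in Phys. \textbf{195}, Springer, 1984.
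\bibitem{John2} F. John, \emph{Almost global existence of elastic waves of finite amplitude arising from small initial disturbances}, Comm. Pure Appl. Math. \textbf{41} (1988), 615--666.
\bibitem{Katayama} S. Katayama, \emph{Asymptotic behavior for systems of nonlinear wave equations with multiple propagation speeds in three space dimensions}, J. Differential Equations \textbf{255} (2013), 120--150.
\bibitem{Klainerman} S. Klainerman, \emph{The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. \textbf{23}, Amer. Math. Soc., 1986, 293--326.
\bibitem{KS} S. Klainerman and T. C. Sideris, \emph{On almost global existence for nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. \textbf{49} (1996), 307--321.
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Theory of elasticity}, 3rd ed., Pergamon, 1986.
\bibitem{Lindblad} H. Lindblad, \emph{On the asymptotic behavior of solutions to the Einstein vacuum equations in wave coordinates}, Comm. Math. Phys. \textbf{353} (2017), 135--184.
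\bibitem{LO} J. Luk and S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.
\bibitem{Sideris1} T. C. Sideris, \emph{The null condition and global existence of nonlinear elastic waves}, Invent. Math. \textbf{123} (1996), 323--342.
\bibitem{Sideris2} T. C. Sideris, \emph{Nonresonance and global existence of prestressed nonlinear elastic waves}, Ann. of Math. (2) \textbf{151} (2000), 849--874.
\bibitem{SiderisTu} T. C. Sideris and S.-Y. Tu, \emph{Global existence for systems of nonlinear wave equations in 3D with multiple speeds}, SIAM J. Math. Anal. \textbf{33} (2001), 477--488.
\bibitem{Yokoyama} K. Yokoyama, \emph{Global existence of classical solutions to systems of wave equations with critical nonlinearity in three space dimensions}, J. Math. Soc. Japan \textbf{52} (2000), 609--632.
\bibitem{Zha} D. Zha, \emph{Scattering and rigidity for nonlinear elastic waves}, 2024.
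\end{thebibliography}

\end{document}
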